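\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcounter{citedtheorems}
\renewcommand{\thecitedtheorems}{\Alph{citedtheorems}}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem*{theorem-m}{Main Theorem}
\newtheorem{thm-lit}[citedtheorems]{Theorem}
\newtheorem{claim}[defn]{Claim}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{concl}[defn]{Conclusion}
\newtheorem{conv}[defn]{Convention}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{qst}[defn]{Question}

\newcommand{\step}[1]{\par\vspace{3mm}\noindent\emph{#1}}
\newcommand{\ba}{\mathfrak{B}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\rstr}{\upharpoonright}
\newcommand{\vp}{\varphi}

\title[Covering dimension of spaces of ultrafilters]{Covering dimension of spaces of ultrafilters \\ built by independent families}
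\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which covering dimensions occur among the subspaces of $\omega^*$, the space of
nonprincipal ultrafilters on $\omega$. This answers the question of Hart and van Mill whether every
such subspace is strongly zero-dimensional, and also their question whether the dimensions are bounded.
We begin with an upper bound: under CH every subspace of $\omega^*$ has dimension at most $1$.
There are two constructions. First, under CH, we build a subspace of dimension exactly $1$.
Second, when CH fails, we build locally compact subspaces of every dimension, finite or infinite.
Thus the first question has a negative answer in ZFC, and a positive answer to the second is equivalent to CH.
Both constructions use an independent family to prescribe a quotient Boolean algebra,
in which each continuous function is blind to all but countably many coordinates.
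\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a problem of Hart and van Mill on the space $\omega^* = \beta\omega \setminus \omega$.
Every subspace of $\omega^*$ has a base of clopen sets. A Lindel\"of space with such a base is
\emph{strongly zero-dimensional}, meaning that its covering dimension is $0$, but for general spaces this
fails, as Dowker \cite{dowker} showed in 1955. In 1990 Hart and van Mill \cite{hvm90} asked whether every subspace of
$\omega^*$ is strongly zero-dimensional. The question remains open in the 2024 version of their list
\cite[Question 20]{hvm}, where they also ask whether, in case the answer is no, there is an upper bound on the covering
dimension of subspaces of $\omega^*$.

The difficulty is that $\omega^*$ is an $F$-space: disjoint open $F_\sigma$ sets have disjoint closures.
In particular it has no nontrivial convergent sequences, so the familiar examples, such as Dowker's space or
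Terasawa's spaces built from almost disjoint families \cite{terasawa}, do not embed in it.
The closest earlier result is due to Dow and Hart \cite{dh}, who constructed a zero-dimensional $F$-space which is
not strongly zero-dimensional. Their work left open whether anything of the kind can be found inside $\omega^*$.

We answer both questions. The argument also applies to all infinite compact extremally disconnected spaces,
and the outcome depends only on the weight $w(K)$.

\begin{theorem-m}
Let $K$ be $\omega^*$, or any infinite compact extremally disconnected space.
\begin{enumerate}
\item $K$ has a subspace of covering dimension exactly $1$.
\item If $w(K) = \aleph_1$, then every subspace of $K$ has covering dimension at most $1$, and every locally
compact subspace of $K$ is strongly zero-dimensional.
\item If $w(K) > \aleph_1$, then for each $n \in \{0, 1, 2, \dots, \infty\}$, $K$ has a locally compact subspace of
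covering dimension exactly $n$.
\end{enumerate}
\end{theorem-m}

As $w(\omega^*) = 2^{\aleph_0}$, the largest dimension of a subspace of $\omega^*$ is $1$ if CH holds and $\infty$ if it fails.

The method has parallels in work of Malliaris and Shelah \cite{MiSh:997} on a different problem, the saturation of regular ultrapowers.
They use an independent family to map a power set homomorphically onto a complete Boolean algebra chosen in advance,
so that ultrafilters can be designed on that algebra and then pulled back \cite[\S 7]{MiSh:997}.
They also use the chain condition of a quotient algebra to create what they call a blind spot \cite[\S 6]{MiSh:997}:
each function is supported by a small part of the independent family, and so cannot distinguish
suitably chosen pairs which lie outside that part. In their setting this omits a type in the random graph.
In ours the pairs are pairs of ultrafilters, and what is omitted is a clopen separation.
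To produce the pairs we translate ultrafilters on the regular open algebra of a Cantor cube. This device is due to van Douwen,
who used it to embed $P$-spaces in extremally disconnected spaces; see Dow and van Mill \cite{dvm} and
the comments on \cite[Question 16]{hvm}.

No model theory is needed below. The facts we use from dimension theory are classical and are stated in full.
In \S \ref{s:description} we outline the arguments, \S \ref{s:background} has the background, and the proofs occupy
\S \ref{s:lc}--\S \ref{s:all}. The Main Theorem is assembled in \S \ref{s:main}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Description of results} \label{s:description}

Here we explain the four ingredients of the Main Theorem and their relation to earlier work.
Write $L(Y) \leq \aleph_1$ to mean that each open cover of $Y$ has a subcover of size at most $\aleph_1$.
Under CH this is true of every $Y \subseteq \omega^*$.

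\step{Locally compact subspaces with small covers have dimension $0$.}
In a compact zero-dimensional $F$-space, a two-valued function which is locally constant on a countable union of clopen sets
extends over one more clopen set. So such functions can be built by an induction of length $\omega_1$.
This is the method of Fine and Gillman \cite{fg}, who proved under CH that open subspaces of $\omega^*$ are $F$-spaces.
Claim \ref{c:lc} records the form we need. It will also be used to compute the dimension in the second construction.

\step{Arbitrary subspaces with small covers have dimension at most $1$.}
Without local compactness the induction proves something weaker, Claim \ref{c:patch}.
Suppose that on each of finitely many pieces of $Y$ we are given finitely many partial solutions to a problem,
and that any solution on one piece can be matched by a solution on any other single piece. Then there is a
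global solution. No condition on triples of pieces is needed. In Theorem \ref{t:upper} we observe that the problem of
retracting a square onto its boundary has such a system of partial solutions. The system is an integer version of Tseitin's
unsatisfiable parity conditions on a graph \cite{tseitin}. It follows that $\dim Y \leq 1$ whenever $L(Y) \leq \aleph_1$.

\vspace{3mm}
Both constructions take place in the Stone space $Z_J$ of the regular open algebra of $2^J$.
The group $2^J$ acts on $Z_J$, and every continuous real function on $Z_J$ has a countable support for this action.
A continuous function on a subspace need not extend to $Z_J$, so it has supports only locally.
The work is to make these local supports interact.

\step{A subspace of positive dimension under CH.}
In Theorem \ref{t:ch} we build a space $Y$ and a continuous $F : Y \to [0,1]$ in $\omega_1$ levels.
At a typical level we add a limit $y$ of earlier points whose values tend to some $r < 1$.
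We then add new points, with values slightly above $r$, in the blind spots of the neighborhoods of $y$.
A clopen set which contains the earlier points must contain $y$, hence some of the new points.
In this way a clopen set containing $F^{-1}(0)$ is forced to contain points with values arbitrarily close to $1$.
As in \cite{terasawa}, an almost disjoint family keeps the different limits apart.

\step{Subspaces of all dimensions when $\aleph_2$ coordinates are available.}
Given a compact metric space $M$, in Theorem \ref{t:all} we build a locally compact $Y$ as a union of $\aleph_1$ compact rows and
$\aleph_2$ compact columns for each point of $M$. For any continuous function on $Y$, most columns lie outside the supports of all the
rows, and each column is blind to most rows. We deduce that $M$ is a retract of $\beta Y$ and that $\dim Y = \dim M$.
Playing $\aleph_1$ against $\aleph_2$ in this way goes back to Sierpi\'nski. In the study of $F$-spaces, $\aleph_2$ has a similar role in
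\cite{dh}, and in Dow's proof \cite{dow} that the Fine--Gillman theorem for $F$-spaces of weight $2^{\aleph_0}$ is equivalent to CH.

\section{Background: Dimension, $F$-spaces, independent families} \label{s:background}

\subsection{Covering dimension} All spaces in this paper are Tychonoff.

\begin{defn}
We write $\dim Y \leq n$ when every finite cover of $Y$ by cozero sets has a finite refinement by cozero sets, covering $Y$,
in which no point belongs to more than $n+1$ members. If there is no such $n$ then $\dim Y = \infty$.
The space $Y$ is \emph{strongly zero-dimensional} if $\dim Y \leq 0$, and \emph{zero-dimensional} if it has a base of clopen sets.
\end{defn}

\begin{thm-lit} \label{t:dim} \emph{(see \cite[\S\S 6.2, 7.1]{eng-gt} and \cite[Chapters 1 and 3]{eng-dim})}
Let $Y$ be a space and let $X, X^\prime$ be nonempty compact spaces.
\begin{enumerate}
\item $\dim Y = \dim \beta Y$. Moreover, $\dim Y \leq 0$ if and only if any two disjoint zero sets of $Y$ are separated by a clopen set.
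If $X$ is zero-dimensional then $\dim X = 0$.
\item If $R \subseteq X$ is closed then $\dim R \leq \dim X$. Also $\dim (X \times X^\prime) \leq \dim X + \dim X^\prime$, and
$\dim [0,1]^n = n$.
\item $\dim X \leq 1$ if and only if every continuous map from a closed subset of $X$ to the circle extends continuously over $X$.
If such a map extends, then so does every map homotopic to it.
\item \emph{(Dowker)} Suppose $R \subseteq X$ is closed, $\dim R \leq n$, and every closed subset of $X$ disjoint from $R$
has dimension at most $n$. Then $\dim X \leq n$.
\end{enumerate}
\end{thm-lit}

\subsection{$F$-spaces}
A compact space is an \emph{$F$-space} if any two disjoint open $F_\sigma$ subsets have disjoint closures.
The compact \emph{extremally disconnected} spaces are the Stone spaces of complete Boolean algebras.

\begin{thm-lit} \label{t:fspace} \emph{(see \cite[Chapter 14]{gj})}
The space $\omega^*$ and all compact extremally disconnected spaces are zero-dimensional $F$-spaces.
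A closed subspace of a compact $F$-space is an $F$-space. Every infinite compact $F$-space contains a copy of $\beta\omega$.
\end{thm-lit}

In a compact zero-dimensional space, disjoint closed sets are separated by clopen sets. So a compact zero-dimensional $F$-space
has the following property, which is the form we shall use:
\begin{enumerate}
\item[$(\dagger)$] if $c$ is clopen and $U_0, \dots, U_k \subseteq c$ are pairwise disjoint open $F_\sigma$ sets, then $c$ is the
disjoint union of clopen sets $d_0, \dots, d_k$ with $U_i \subseteq d_i$.
\end{enumerate}

\subsection{Independent families and the spaces $Z_J$}
A subset of a Boolean algebra is \emph{independent} if it freely generates a subalgebra.

\begin{thm-lit} \label{t:indep} \emph{(see \cite{kopp}; part (2) is from \cite{bf})}
\begin{enumerate}
\item \emph{(Fichtenholz--Kantorovich, Hausdorff)} $\mcp(\omega)/\mathrm{fin}$ has an independent subset of size $2^{\aleph_0}$.
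\item \emph{(Balcar--Fran\v{e}k)} An infinite complete Boolean algebra $\mathfrak{A}$ has an independent subset of size $|\mathfrak{A}|$.
\item \emph{(Sikorski)} A homomorphism from a subalgebra of a Boolean algebra $\mathfrak{A}$ into a complete Boolean algebra extends to all of $\mathfrak{A}$.
\end{enumerate}
\end{thm-lit}

\begin{defn} \label{d:z}
Let $J$ be an infinite set, and regard $2^J$ as a compact group under coordinatewise addition modulo $2$.
\begin{enumerate}
\item $\ba_J$ is the complete Boolean algebra of regular open subsets of $2^J$, and $Z_J$ is its Stone space.
\item $\pi : Z_J \to 2^J$ is given by: $\pi(z)(j) = 1$ if and only if $\{ x : x(j) = 1 \} \in z$.
\item For $z \in Z_J$ and $x \in 2^J$, let $z + x = \{ b + x : b \in z \}$.
\item A set $S \subseteq J$ \emph{supports} a function $g$ on $Z_J$ if $g(z + x) = g(z)$ for all $z \in Z_J$ and all $x \in 2^J$ which vanish on $S$.
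\end{enumerate}
\end{defn}

The map $\pi$ is continuous and onto. Item (3) defines an action of $2^J$ on $Z_J$ by homeomorphisms,
and $\pi(z + x) = \pi(z) + x$. The action is not continuous in $x$. What we have instead is the following,
which is the observation behind van Douwen's embedding theorem.

\begin{claim} \label{c:support} \emph{(Blind spots)}
Every continuous $g : Z_J \to \bR$ has a countable support. Also, $|\ba_J| \leq |J|^{\aleph_0}$.
\end{claim}

\begin{proof}
Let $b \in \ba_J$. Since $2^J$ has the countable chain condition, a maximal disjoint family of basic clopen subsets of $b$
is countable, and $b$ is the interior of the closure of its union. This gives the bound on $|\ba_J|$.
Let $S$ be the countable set of coordinates mentioned by these basic sets. If $x$ vanishes on $S$ then $b + x = b$,
so $b \in z + x$ if and only if $b \in z$. Thus the characteristic function of each clopen subset of $Z_J$ has a countable support.
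Every continuous $g$ is the uniform limit of a sequence of linear combinations of these.
\end{proof}

Next we prescribe the quotient, following the way the homomorphism is set up in \cite[\S 7]{MiSh:997}.
The topological conclusion is classical.

\begin{claim} \label{c:embed}
If the Boolean algebra $\mathfrak{A}$ has an independent subset of size $|J|^{\aleph_0}$, then $Z_J$ embeds in the Stone space of $\mathfrak{A}$.
\end{claim}

\begin{proof}
Choose an independent family $\langle a_b : b \in \ba_J \rangle$ in $\mathfrak{A}$. The assignment $a_b \mapsto b$ extends to a homomorphism on the
subalgebra it generates, and then by Theorem \ref{t:indep}(3) to a homomorphism $h : \mathfrak{A} \to \ba_J$.
As $h$ is onto, $z \mapsto h^{-1}[z]$ is a continuous injection of the compact space $Z_J$ into the Stone space of $\mathfrak{A}$.
\end{proof}

\subsection{Conventions}

\begin{conv}
We write $\cc = 2^{\aleph_0}$, and $\bt = \bR/\mathbb{Z}$ for the circle. For compact $X$, $C(X)$ is the algebra of continuous real functions on $X$
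with the supremum norm. We identify a bounded continuous real function on $Y$ with its extension to $\beta Y$.
Notation such as $\{ u > 0 \}$ refers to a subset of the domain of $u$.
\end{conv}

\section{If $L(Y) \leq \aleph_1$ and $Y$ is locally compact then $\dim Y \leq 0$} \label{s:lc}

In this section and the next, $K$ is a compact zero-dimensional $F$-space. We start with the Fine--Gillman induction
in its simplest form.

\begin{claim} \label{c:lc}
Let $O$ be a union of at most $\aleph_1$ clopen subsets of $K$, and let $u : O \to \bR$ be continuous.
Then there is a relatively clopen $C \subseteq O$ such that $\{ u > 0 \} \subseteq C \subseteq \{ u \geq 0 \}$.
\end{claim}

\begin{proof}
Write $O = \bigcup_{\alpha < \omega_1} c_\alpha$ with each $c_\alpha$ clopen. By induction on $\alpha$ we choose clopen $d_\alpha \subseteq c_\alpha$ such that:
\begin{enumerate}
\item[(i)] $c_\alpha \cap \{ u > 0 \} \subseteq d_\alpha \subseteq \{ u \geq 0 \}$,
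\item[(ii)] $d_\alpha \cap c_\beta = d_\beta \cap c_\alpha$ for all $\beta < \alpha$.
\end{enumerate}
At stage $\alpha$, the sets
\[ c_\alpha \cap \Big( \{ u > 0 \} \cup \bigcup_{\beta < \alpha} d_\beta \Big) \quad \text{and} \quad
c_\alpha \cap \Big( \{ u < 0 \} \cup \bigcup_{\beta < \alpha} (c_\beta \setminus d_\beta) \Big) \]
are open and $F_\sigma$, since $\alpha$ is countable. They are disjoint by the inductive hypothesis.
By $(\dagger)$ there is a clopen $d_\alpha \subseteq c_\alpha$ which contains the first and misses the second, and it satisfies (i) and (ii).

Let $C = \bigcup_\alpha d_\alpha$. By (ii), $C \cap c_\alpha = d_\alpha$ for each $\alpha$, so $C$ is clopen in $O$. The inclusions follow from (i).
\end{proof}

\begin{concl} \label{concl:lc}
If $Y \subseteq K$ is locally compact and $L(Y) \leq \aleph_1$, then $Y$ is strongly zero-dimensional.
\end{concl}

\begin{proof}
$Y$ is open in its closure $\overline{Y}$, which is again a compact zero-dimensional $F$-space. So $Y$ is a union of at most $\aleph_1$ clopen subsets of $\overline{Y}$.
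Given two disjoint zero sets of $Y$, apply Claim \ref{c:lc} to a continuous function equal to $1$ on the first and to $-1$ on the second.
\end{proof}

\section{If $L(Y) \leq \aleph_1$ then $\dim Y \leq 1$} \label{s:upper}

We now drop local compactness. Then $\{ u > 0 \}$ need not be the trace of an open $F_\sigma$ subset of $K$, and the
proof of Claim \ref{c:lc} breaks down. The induction can still be carried out if any earlier choice is acceptable at any later stage.

\begin{claim} \label{c:patch} \emph{(Patching)}
Let $Y \subseteq K$ and $L(Y) \leq \aleph_1$. Suppose that:
\begin{enumerate}
\item[(a)] $\langle V_i : i \in I \rangle$ are subsets of $Y$ whose interiors in $Y$ cover $Y$,
\item[(b)] for each $i \in I$, $\ml_i$ is a finite nonempty set of continuous maps from $V_i$ to $\bt$,
\item[(c)] for all $i, j \in I$ and $\ell \in \ml_i$, some $\ell^\prime \in \ml_j$ agrees with $\ell$ on $V_i \cap V_j$.
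\end{enumerate}
Then there is a continuous $g : Y \to \bt$ such that for each $y \in Y$ there are $i \in I$ and $\ell \in \ml_i$ with $y \in V_i$ and $g(y) = \ell(y)$.
\end{claim}

\begin{proof}
We may assume $Y \neq \emptyset$. Choose clopen sets $c_\alpha \subseteq K$ and indices $i(\alpha) \in I$, for $\alpha < \omega_1$, so that the $c_\alpha$ cover $Y$ and
$c_\alpha \cap Y \subseteq V_{i(\alpha)}$. A locally constant function $s_\alpha : c_\alpha \to \ml_{i(\alpha)}$ determines a continuous map
\[ g_\alpha : c_\alpha \cap Y \to \bt, \qquad g_\alpha(y) = \big(s_\alpha(y)\big)(y). \]
We choose the $s_\alpha$ by induction so that any two of the maps $g_\alpha$ agree on their common domain. Then $g = \bigcup_\alpha g_\alpha$ is as required.

At stage $\alpha$, write $c_\alpha \cap \bigcup_{\beta < \alpha} c_\beta$ as the union of a countable disjoint family of clopen sets $a_k$,
in such a way that for each $k$ there is $\beta_k < \alpha$ with $a_k \subseteq c_{\beta_k}$ and $s_{\beta_k}$ constant on $a_k$.
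Call the constant value $\ell_k$. By (c), choose $\ell^\prime_k \in \ml_{i(\alpha)}$ which agrees with $\ell_k$ on $V_{i(\beta_k)} \cap V_{i(\alpha)}$.
The sets
\[ U_\ell = \bigcup \{ a_k : \ell^\prime_k = \ell \} \qquad (\ell \in \ml_{i(\alpha)}) \]
are finitely many pairwise disjoint open $F_\sigma$ subsets of $c_\alpha$. By $(\dagger)$ there is a locally constant
$s_\alpha : c_\alpha \to \ml_{i(\alpha)}$ which takes the value $\ell$ on $U_\ell$.

To check agreement, let $\beta < \alpha$ and $y \in Y \cap c_\alpha \cap c_\beta$. Then $y \in a_k$ for some $k$, so $y \in V_{i(\beta_k)} \cap V_{i(\alpha)}$, and
\[ g_\alpha(y) = \ell^\prime_k(y) = \ell_k(y) = g_{\beta_k}(y) = g_\beta(y), \]
the last equality by the inductive hypothesis.
\end{proof}

\begin{theorem} \label{t:upper}
Let $K$ be a compact zero-dimensional $F$-space. If $Y \subseteq K$ and $L(Y) \leq \aleph_1$, then $\dim Y \leq 1$.
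\end{theorem}

\begin{proof}
Let $Q = [0,3]^2$. Let $A \subseteq \beta Y$ be closed and let $h : A \to \partial Q$ be continuous. By Theorem \ref{t:dim}(1),(3)
it suffices to extend $h$ to a continuous map from $\beta Y$ to $\partial Q$.
By Tietze's theorem, fix a continuous extension $f : \beta Y \to Q$ of $h$.

\step{Step 1: Local solutions on the square.}
Divide $Q$ into nine closed unit squares. Call an edge of this grid \emph{outer} if it lies in $\partial Q$, and \emph{inner} otherwise.
Parametrize each edge by $s \in [0,1]$, from left to right or from bottom to top.
An integer label $\nu$ on an edge determines the map $s \mapsto \nu s$ from that edge to $\bt$. This map is $0$ at both endpoints.

Give the outer edge $e_* = [1,2] \times \{ 0 \}$ the label $1$, and give all other outer edges the label $0$.
This defines a map $\lambda : \partial Q \to \bt$ of degree $1$.
For a unit square $P$, call a labeling of its four edges \emph{admissible} if its outer edges have the labels just given,
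its inner edges have labels in $\{ -1, 0, 1 \}$, and
\[ \nu(\text{bottom}) + \nu(\text{right}) - \nu(\text{top}) - \nu(\text{left}) = 0. \]
An admissible labeling defines a map $\partial P \to \bt$ of degree $0$. For each admissible labeling, fix one continuous extension of this map to $P$.
Let $\ml^0_P$ be the finite set of maps so obtained. Each of them agrees with $\lambda$ on $P \cap \partial Q$.

\step{Step 2: Any two squares can be matched.}
Let $e$ be an inner edge of $P$. We claim that each label from $\{ -1, 0, 1 \}$ on $e$ occurs in an admissible labeling of $P$.
If $e_*$ is not an edge of $P$, then $P$ has a second inner edge, which we label so as to cancel the contribution of $e$; any remaining edges get $0$.
If $e_*$ is an edge of $P$, then $P$ has two inner edges besides $e$. We use one to cancel $e$ and the other to cancel $e_*$.

In particular each $\ml^0_P$ is nonempty. Two distinct unit squares meet in an inner edge, in a vertex, or not at all, and all our maps vanish at vertices.
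Therefore, for any unit squares $P, P^\prime$, each member of $\ml^0_P$ agrees on $P \cap P^\prime$ with some member of $\ml^0_{P^\prime}$.

\step{Step 3: Transfer to $Y$.}
Let $\sigma : [0,3] \to [0,3]$ be the continuous map which has the value $k$ at all points within $1/3$ of $k$, for $k = 0, 1, 2, 3$, and is linear on the
three remaining intervals. Let $\rho = \sigma \times \sigma : Q \to Q$. Then:
\begin{enumerate}
\item[(i)] each point of $Q$ has a neighborhood which $\rho$ maps into a single unit square,
\item[(ii)] $\rho$ maps an open neighborhood $N$ of $\partial Q$ in $Q$ into $\partial Q$,
\item[(iii)] $\rho \rstr \partial Q$ is homotopic to the identity of $\partial Q$, by the linear homotopy.
\end{enumerate}
For each unit square $P$ let
\[ V_P = \{ y \in Y : \rho f(y) \in P \}, \qquad \ml_P = \{ \ell \circ \rho \circ (f \rstr V_P) : \ell \in \ml^0_P \}. \]
By (i) and Step 2, Claim \ref{c:patch} applies. It gives a continuous $g : Y \to \bt$, and by Step 1 we have
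$g(y) = \lambda \rho f(y)$ whenever $\rho f(y) \in \partial Q$. Extend $g$ continuously to $\beta Y$.
By (ii), $g$ and $\lambda \rho f$ agree on a dense subset of the open set $f^{-1}[N] \subseteq \beta Y$, hence on all of it, hence on $A$.

Thus $\lambda \rho h : A \to \bt$ extends over $\beta Y$. By (iii), $\lambda \rho \rstr \partial Q$ has degree $1$, so it is homotopic to a homeomorphism
$\theta : \partial Q \to \bt$. By Theorem \ref{t:dim}(3), $\theta h$ extends over $\beta Y$, and composing with $\theta^{-1}$ gives the desired extension of $h$.
\end{proof}

\section{Under CH there is $Y \subseteq \omega^*$ which is not strongly zero-dimensional} \label{s:ch}

In this section we show that the bound in Theorem \ref{t:upper} is attained. The construction has a combinatorial part, which we
isolate in a definition, and a topological part, in which the combinatorial pattern is realized by ultrafilters.

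Let $W = \omega_1 \times \omega \times \omega_1$. The \emph{level} of $(\alpha, n, \xi) \in W$ is $\alpha$.
Given $f : W \to [0,1]$ and $A \subseteq W$, let $E_f(A)$ be the set of $r \in [0,1]$ such that for every $\varepsilon > 0$, the set
$\{ w \in A : |f(w) - r| < \varepsilon \}$ meets uncountably many levels. Note that $E_f(A)$ is closed.

\begin{defn} \label{d:scheme}
A \emph{scheme} consists of a function $f : W \to [0,1]$, a set $T$ of countable limit ordinals, and for each $\alpha \in T$
a number $r_\alpha \in [0,1)$ and a set $R_\alpha \subseteq W$, such that:
\begin{enumerate}
\item[(a)] $R_\alpha = \{ w_i : i < \omega \}$, where the levels of the $w_i$ are strictly increasing and below $\alpha$, and $f(w_i) \to r_\alpha$,
\item[(b)] $R_\alpha \cap R_\beta$ is finite for distinct $\alpha, \beta \in T$,
\item[(c)] $f(\alpha, n, \xi) = r_\alpha + 2^{-n}(1 - r_\alpha)$ if $\alpha \in T$, and $f(\alpha, n, \xi) = 0$ if $\alpha \notin T$,
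\item[(d)] if $A \subseteq W$, $r \in E_f(A)$ and $r < 1$, then there are uncountably many $\alpha \in T$ with $r_\alpha = r$ and $R_\alpha \subseteq A$.
\end{enumerate}
\end{defn}

\begin{theorem} \label{t:ch}
Assume CH. For a set $J$ of size $\aleph_1$, there is $Y \subseteq Z_J$ of cardinality $\aleph_1$ with $\dim Y = 1$.
Thus $\omega^*$ has such a subspace.
\end{theorem}

\begin{proof}
By Claim \ref{c:scheme} below, there is a scheme; fix one.

\step{Step 1: Coordinates.}
For $\alpha \in T$, partition $R_\alpha$ into infinite sets $R_{\alpha, n}$ $(n < \omega)$, and put
\[ N_{\alpha, n} = \{ \alpha \} \times \{ n \} \times \omega_1, \qquad V_{\alpha, m} = \bigcup_{n \geq m} (R_{\alpha, n} \cup N_{\alpha, n}). \]
Let $J$ be the disjoint union of $W$ and $T \times \omega$. We define elements of $2^J$ by saying where they take the value $1$:
\begin{align*}
x_w \quad & \text{at $w$, and at each $(\alpha, m)$ such that $w \in V_{\alpha, m}$} && (w \in W), \\
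a_{\alpha, n} \quad & \text{at each $(\alpha, m)$ with $m \leq n$} && (\alpha \in T,\ n < \omega), \\
a_{\alpha} \quad & \text{at each $(\alpha, m)$ with $m < \omega$} && (\alpha \in T).
\end{align*}
These elements are pairwise distinct. We claim that for all $\alpha \in T$, $n < \omega$ and $j \in J$,
\begin{equation} \label{e:conv}
x_w(j) = a_{\alpha, n}(j) \quad \text{for all but finitely many } w \in R_{\alpha, n} \cup N_{\alpha, n}.
\end{equation}
If $j \in W$, the only possible exception is $w = j$. If $j = (\alpha, m)$ there are no exceptions, since a member of
$R_{\alpha, n} \cup N_{\alpha, n}$ lies in $V_{\alpha, m}$ exactly when $m \leq n$. Finally let $j = (\beta, m)$ with $\beta \neq \alpha$.
Each exception belongs to $R_\beta$ or has level $\beta$. By \ref{d:scheme}(a),(b), only finitely many members of $R_\alpha$, and at most one point of level $\alpha$,
are of this kind.

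\step{Step 2: The ultrafilters.}
By induction on $\alpha < \omega_1$ we choose, for all $w$ of level $\alpha$, points $p_w \in Z_J$ with $\pi(p_w) = x_w$.
If $\alpha \notin T$, any such points will do.

Suppose $\alpha \in T$. The points $p_w$ for $w \in R_\alpha$ have already been chosen.
For each $n$, let $z_{\alpha, n}$ be an accumulation point of the infinite set $\{ p_w : w \in R_{\alpha, n} \}$.
By (\ref{e:conv}), $\pi(z_{\alpha, n}) = a_{\alpha, n}$. Let $y_\alpha$ be an accumulation point of $\{ z_{\alpha, n} : n < \omega \}$, so $\pi(y_\alpha) = a_\alpha$.
For $w \in N_{\alpha, n}$ define
\[ p_w = z_{\alpha, n} + (a_{\alpha, n} + x_w). \]
Then $\pi(p_w) = x_w$, and the induction continues. For each $\alpha \in T$ we have:
\begin{enumerate}
\item[(i)] $y_\alpha$ is in the closure of $\{ p_w : w \in R_\alpha \}$,
\item[(ii)] each neighborhood of $y_\alpha$ contains $p_w$ for some $w$ of level $\alpha$.
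\end{enumerate}
Item (i) is immediate. For (ii), let $c$ be a clopen neighborhood of $y_\alpha$ and choose $n$ with $z_{\alpha, n} \in c$.
By Claim \ref{c:support}, the characteristic function of $c$ has a countable support $S$. As $N_{\alpha, n}$ is uncountable,
by (\ref{e:conv}) there is $w \in N_{\alpha, n}$ such that $a_{\alpha, n} + x_w$ vanishes on $S$. Then $p_w \in c$.

\step{Step 3: The space and a continuous function on it.}
Let
\[ Y = \{ p_w : w \in W \} \cup \{ y_\alpha : \alpha \in T \}, \]
and define $F : Y \to [0,1]$ by $F(p_w) = f(w)$ and $F(y_\alpha) = r_\alpha$. The listed points are distinct, as their images under $\pi$ are.
The clopen set $\{ z : \pi(z)(w) = 1 \}$ meets $Y$ only in $p_w$, so $p_w$ is isolated in $Y$.
The clopen set $\{ z : \pi(z)(\alpha, m) = 1 \}$ meets $Y$ in $\{ y_\alpha \} \cup \{ p_w : w \in V_{\alpha, m} \}$.
Any finite subset of $R_\alpha$ is disjoint from $V_{\alpha, m}$ for large $m$, so by \ref{d:scheme}(a),(c),
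\[ \sup \{ |f(w) - r_\alpha| : w \in V_{\alpha, m} \} \to 0 \quad \text{as } m \to \infty. \]
Thus $F$ is continuous at $y_\alpha$, and so it is continuous on $Y$.

\step{Step 4: An omitted separation.}
Let $C$ be any clopen subset of $Y$ containing $F^{-1}(0)$, and let $A = \{ w : p_w \in C \}$.
Since $T$ contains no successor ordinals, $0 \in E_f(A)$. Let $r = \max E_f(A)$.

Suppose $r < 1$. By \ref{d:scheme}(d), uncountably many $\alpha \in T$ satisfy $r_\alpha = r$ and $R_\alpha \subseteq A$.
For each such $\alpha$, since $C$ is closed, (i) gives $y_\alpha \in C$. Since $C$ is open, (ii) then gives $n$ with $A \cap N_{\alpha, n} \neq \emptyset$.
The same $n$ works for uncountably many $\alpha$. By \ref{d:scheme}(c) this means $r + 2^{-n}(1 - r) \in E_f(A)$, contradicting the choice of $r$.

So $r = 1$, and in particular $C$ meets $\{ F \geq 1/2 \}$. The disjoint zero sets $F^{-1}(0)$ and $\{ F \geq 1/2 \}$ are therefore not separated
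by a clopen set, and $\dim Y \geq 1$. As $|Y| = \aleph_1$, Theorem \ref{t:upper} gives $\dim Y = 1$.
Finally, $|J|^{\aleph_0} = \cc$, so $Z_J$ embeds in $\omega^*$ by Theorem \ref{t:indep}(1) and Claim \ref{c:embed}.
\end{proof}

It remains to supply the scheme. This is where CH is used.

\begin{claim} \label{c:scheme}
Under CH there is a scheme.
\end{claim}

\begin{proof}
A \emph{request} is a pair $(r, \langle v_\nu : \nu < \omega^2 \rangle)$, where $r \in [0,1)$, $\omega^2$ is the ordinal $\omega \cdot \omega$,
and the $v_\nu \in W$ have strictly increasing levels. Its \emph{blocks} are the sets $B_k = \{ v_{\omega k + i} : i < \omega \}$, for $k < \omega$.
By CH there are $\aleph_1$ requests. Assign a request to each countable limit ordinal, using each request uncountably often.

We define $f$ on level $\alpha$, and decide whether $\alpha \in T$, by induction on $\alpha$. Put $\alpha$ in $T$ exactly when $\alpha$ is a limit and its
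request satisfies: all the $v_\nu$ have level below $\alpha$, and $|f(v) - r| < 2^{-k}$ for all $k$ and all $v \in B_k$. In this case let $r_\alpha = r$.
In either case define $f$ on level $\alpha$ by \ref{d:scheme}(c).

When $\alpha \in T$ we must also choose $R_\alpha$. List the sets $R_\beta$, $\beta \in T \cap \alpha$, as $R^0, R^1, \dots$, padding with empty sets if necessary.
The levels of a nonempty $R^j$ have order type $\omega$, so if $R^j$ meets a block in an infinite set, it meets no later block.
Hence each $R^j$ has infinite intersection with at most one block. We can therefore choose $k_0 < k_1 < \cdots$ and
\[ w_i \in B_{k_i} \setminus (R^0 \cup \dots \cup R^i). \]
Then $R_\alpha = \{ w_i : i < \omega \}$ satisfies (a), and satisfies (b) for all $\beta < \alpha$.

To verify (d), let $r \in E_f(A)$ with $r < 1$. By the definition of $E_f(A)$ we can choose $v_\nu \in A$, by induction on $\nu < \omega^2$,
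with strictly increasing levels and with $|f(v_{\omega k + i}) - r| < 2^{-k}$. The resulting request was assigned to uncountably many
ordinals $\alpha$ above all of these levels. Each such $\alpha$ belongs to $T$ and has $r_\alpha = r$, $R_\alpha \subseteq A$.
\end{proof}

\begin{rmk}
The points $z_{\alpha, n}$ must be left out of $Y$. Near $z_{\alpha, n}$, the function $F$ tends to $r_\alpha$ along the countable set indexed by
$R_{\alpha, n}$, and has a larger constant value on the uncountable set indexed by $N_{\alpha, n}$.
This jump tends to $0$ as $n$ grows, which is why $y_\alpha$ can be kept.
\end{rmk}

\section{With $\cc \cdot \aleph_2$ coordinates there are locally compact subspaces of every dimension} \label{s:all}

The second construction needs no set-theoretic hypothesis. Cardinal arithmetic enters only when we ask where the space $Z_J$ can be embedded.

\begin{theorem} \label{t:all}
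Let $M$ be a nonempty compact metric space. There are a set $J$ with $|J| \leq \cc \cdot \aleph_2$ and a locally compact $Y \subseteq Z_J$ such that:
\begin{enumerate}
\item $M$ is homeomorphic to a retract of $\beta Y$,
\item $\dim Y = \dim M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a continuous surjection $\vp : 2^\omega \to M$. Let $T = M \times \omega_2$, and write $m_t$ for the first coordinate of $t \in T$.
For $\alpha < \omega_1$ let $J_\alpha = \{ \alpha \} \times (\omega + 1)$. Let $J$ be the disjoint union of $T$ and the sets $J_\alpha$.
Write $Z = Z_J$ and $Z^0 = \pi^{-1}(0)$, so $Z^0$ is nonempty, compact and zero-dimensional.

\step{Step 1: Rows and columns.}
For $t \in T$, let $e_t \in 2^J$ take the value $1$ only at $t$. For $\alpha < \omega_1$ and $c \in 2^\omega$, let $x_{\alpha, c} \in 2^J$ take the value $c(k)$ at $(\alpha, k)$ for $k < \omega$,
the value $1$ at $(\alpha, \omega)$, and the value $0$ outside $J_\alpha$. Let
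\[ X = \{ x_{\alpha, c} : \alpha < \omega_1,\ c \in 2^\omega \} \ \cup\ \{ e_t : t \in T \} \ \cup\ \{ x_{\alpha, c} + e_t : \alpha < \omega_1,\ \vp(c) = m_t \}. \]
The \emph{rows} $X_\alpha = \{ x \in X : x(\alpha, \omega) = 1 \}$ and the \emph{columns} $X^t = \{ x \in X : x(t) = 1 \}$ are relatively clopen and cover $X$.

They are also compact. The set $D = \{ 0 \} \cup \{ e_t : t \in T \}$ is compact, hence so is $\{ x_{\alpha, c} + e : c \in 2^\omega,\ e \in D \}$.
The row $X_\alpha$ is obtained from the latter by removing, for each $t$, the relatively open set of points $x_{\alpha, c} + e_t$ with $\vp(c) \neq m_t$.
The column $X^t$ is the union of $\{ e_t \}$ and the compact sets $\{ x_{\alpha, c} + e_t : \vp(c) = m_t \}$, $\alpha < \omega_1$,
and each neighborhood of $e_t$ contains all but finitely many of these sets.

Now let
\[ Y = \pi^{-1}[X], \qquad Y_\alpha = \pi^{-1}[X_\alpha], \qquad Y^t = \pi^{-1}[X^t]. \]
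Each $Y_\alpha$ and each $Y^t$ is compact and is the trace on $Y$ of a clopen subset of $Z$. So each is clopen in the closure $\overline{Y}$ of $Y$ in $Z$,
and $Y$ is locally compact. Define $f : Y \to M$ to be constantly $m_t$ on $Y^t$, and to be $\vp(c)$ at any $y \in Y_\alpha$ such that $\pi(y)$ agrees with $x_{\alpha, c}$ on $J_\alpha$.
By the definition of $X$ these prescriptions agree on $Y_\alpha \cap Y^t$, so $f$ is well defined and continuous.

\step{Step 2: Blind spots of a function on $Y$.}
Let $g : Y \to \bR$ be bounded and continuous. By Tietze's theorem, choose $g_\alpha \in C(Z)$ extending $g \rstr Y_\alpha$ and $g^t \in C(Z)$ extending $g \rstr Y^t$.
By Claim \ref{c:support} these have countable supports $S_\alpha$ and $S^t$.
Call $t \in T$ \emph{good} if $t \notin \bigcup_{\alpha < \omega_1} S_\alpha$. At most $\aleph_1$ elements of $T$ fail to be good.
In particular, each $m \in M$ equals $m_t$ for some good $t$.

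Suppose $t$ is good, $\vp(c) = m_t$ and $\pi(z) = x_{\alpha, c}$. Then $z \in Y_\alpha$ and $z + e_t \in Y_\alpha \cap Y^t$. Since $t \notin S_\alpha$,
\begin{equation} \label{e:row}
g(z) = g_\alpha(z) = g_\alpha(z + e_t) = g(z + e_t) = g^t(z + e_t).
\end{equation}
Suppose in addition that $J_\alpha \cap S^t = \emptyset$, which for fixed $t$ holds for all but countably many $\alpha$.
Applying (\ref{e:row}) to $z = v + x_{\alpha, c}$ gives
\begin{equation} \label{e:col}
g(v + x_{\alpha, c}) = g^t(v + x_{\alpha, c} + e_t) = g^t(v + e_t) = g(v + e_t) \quad \text{for all } v \in Z^0.
\end{equation}
If $t, t^\prime$ are good and $m_t = m_{t^\prime}$, we can use the same $\alpha$ and $c$ for both, so $g(v + e_t) = g(v + e_{t^\prime})$ for all $v \in Z^0$.
We may therefore define
\[ \hat{g} : M \times Z^0 \to \bR, \qquad \hat{g}(m, v) = g(v + e_t) \quad \text{for any good $t$ with $m_t = m$.} \]
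This is the unique function such that, for all $t$ outside a set of size at most $\aleph_1$, we have $\hat{g}(m_t, v) = g(v + e_t)$ for all $v \in Z^0$.
So it does not depend on the choice of extensions or supports.

\step{Step 3: $\hat{g}$ is continuous.}
Each $\hat{g}(m, \cdot)$ belongs to $C(Z^0)$, because translation by $e_t$ is a homeomorphism. It suffices to show that $m \mapsto \hat{g}(m, \cdot)$ is continuous in norm.
If it is not, then there are $\varepsilon > 0$, a convergent sequence $m^j \to m$ in $M$, and points $v_j \in Z^0$, such that
\begin{equation} \label{e:gap}
|\hat{g}(m^j, v_j) - \hat{g}(m, v_j)| \geq \varepsilon \quad \text{for all } j < \omega.
\end{equation}
Choose good $t_j$ and $t$ with $m_{t_j} = m^j$ and $m_t = m$. Choose $\alpha < \omega_1$ so that $J_\alpha$ misses the countable set $S^t \cup \bigcup_j S^{t_j}$.
Pick $c_j \in \vp^{-1}(m^j)$ and let $z_j = v_j + x_{\alpha, c_j} \in Y_\alpha$.

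Fix a nonprincipal ultrafilter $\uu$ on $\omega$, and let $z = \lim_\uu z_j$ in the compact set $Y_\alpha$. Then $\pi(z) = x_{\alpha, c}$, where
$c = \lim_\uu c_j$ and so $\vp(c) = m = m_t$. Now
\begin{align*}
\textstyle \lim_\uu \hat{g}(m^j, v_j) & = \textstyle \lim_\uu g(z_j) = g(z) && \text{by (\ref{e:col}) for $t_j$, and continuity of $g$,} \\
 & = g^t(z + e_t) && \text{by (\ref{e:row}),} \\
 & = \textstyle \lim_\uu g^t(z_j + e_t) && \text{as $g^t$ is continuous on all of $Z$,} \\
 & = \textstyle \lim_\uu g^t(v_j + e_t) && \text{as $J_\alpha \cap S^t = \emptyset$,} \\
 & = \textstyle \lim_\uu \hat{g}(m, v_j).
\end{align*}
This contradicts (\ref{e:gap}).

\step{Step 4: A copy of $M \times Z^0$ in $\beta Y$.}
By the uniqueness in Step 2, $g \mapsto \hat{g}$ is a unital algebra homomorphism from $C(\beta Y)$ to $C(M \times Z^0)$.
Hence there is a continuous $\iota : M \times Z^0 \to \beta Y$ with $\hat{g} = g \circ \iota$ for all $g$.

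If $g = \psi \circ f$ with $\psi \in C(M)$, then $\hat{g}(m, v) = \psi(m)$. If $g = h \rstr Y$ with $h \in C(Z)$, then $\hat{g}(m, v) = h(v)$,
because $h$ has a countable support. These functions separate the points of $M \times Z^0$, so $\iota$ is an embedding.
The first computation also shows that the extension $\beta f : \beta Y \to M$ satisfies $\beta f(\iota(m, v)) = m$.
Fixing $v$, we obtain (1). By Theorem \ref{t:dim}(1),(2) it follows that $\dim Y \geq \dim M$.

\step{Step 5: The rest of $\beta Y$ is zero-dimensional.}
Let $R$ be the range of $\iota$. By Theorem \ref{t:dim}(2), $\dim R \leq \dim M$.
We show that whenever $U \subseteq \beta Y \setminus R$ is open and $p \in U$, some clopen neighborhood of $p$ in $\beta Y$ is contained in $U$.

Choose a continuous $g : \beta Y \to [0,1]$ with $g(p) = 1$ and $g = 0$ outside $U$. Then $\hat{g} = g \circ \iota = 0$.
So there is $T_0 \subseteq T$ of size at most $\aleph_1$ such that $g$ vanishes on $\pi^{-1}(e_t) = Z^0 + e_t$ for all $t \notin T_0$. Let
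\[ O = \bigcup_{\alpha < \omega_1} Y_\alpha \ \cup\ \bigcup_{t \in T_0} Y^t. \]
Then $Y \setminus O = \bigcup_{t \notin T_0} \pi^{-1}(e_t)$, so $g$ vanishes on $Y \setminus O$.
Since $O$ is a union of $\aleph_1$ clopen subsets of the compact zero-dimensional $F$-space $\overline{Y}$, Claim \ref{c:lc} applies to $(g - 1/2) \rstr O$.
It gives a set $C$, clopen in $O$, with
\[ Y \cap \{ g > 1/2 \} \subseteq C \subseteq Y \cap \{ g \geq 1/2 \}. \]
The right-hand side is closed in $Y$ and contained in the open set $O$, so $C$ is clopen in $Y$.
Its closure in $\beta Y$ is clopen, contains $p$, and lies in $\{ g \geq 1/2 \} \subseteq U$.

Thus every closed subset of $\beta Y$ disjoint from $R$ is compact and zero-dimensional, and so has dimension at most $0$.
By Theorem \ref{t:dim}(4), $\dim Y = \dim \beta Y \leq \dim M$. This proves (2).
\end{proof}

\subsection{Proof of the Main Theorem} \label{s:main}
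Let $K$ be $\omega^*$ or an infinite compact extremally disconnected space. By Theorem \ref{t:fspace}, $K$ is a zero-dimensional $F$-space and $w(K) \geq \cc$.
Its algebra of clopen sets has size $w(K)$, and by Theorem \ref{t:indep} this algebra has an independent subset of size $w(K)$.
So by Claim \ref{c:embed}, $Z_J$ embeds in $K$ whenever $|J|^{\aleph_0} \leq w(K)$.

Suppose $w(K) = \aleph_1$. Every $Y \subseteq K$ satisfies $L(Y) \leq \aleph_1$, so (2) follows from Theorem \ref{t:upper} and Conclusion \ref{concl:lc}.
Moreover CH holds, so $\aleph_1^{\aleph_0} = \aleph_1$ and the space of Theorem \ref{t:ch} embeds in $K$. This gives (1) in this case.

Suppose $w(K) > \aleph_1$. By Hausdorff's formula, $(\cc \cdot \aleph_2)^{\aleph_0} = \cc \cdot \aleph_2 \leq w(K)$. So all the spaces of Theorem \ref{t:all} embed in $K$.
Taking $M$ to be $[0,1]^n$ or the Hilbert cube gives (3), and the case $n = 1$ gives (1). \qed

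\begin{cor}
The following are equivalent.
\begin{enumerate}
\item The continuum hypothesis.
\item Every subspace of $\omega^*$ has covering dimension at most $1$.
\item Every subspace of $\omega^*$ has finite covering dimension.
\item Every locally compact subspace of $\omega^*$ is strongly zero-dimensional.
\end{enumerate}
\end{cor}

\begin{proof}
Apply the Main Theorem, recalling that $w(\omega^*) = \cc$.
\end{proof}

\begin{cor}
Every infinite compact $F$-space has a zero-dimensional subspace which is not strongly zero-dimensional.
For uncountable $\kappa$, the space $\beta\kappa$ of ultrafilters on $\kappa$ has locally compact subspaces of every dimension.
\end{cor}

\begin{proof}
An infinite compact $F$-space contains $\beta\omega$, hence $\omega^*$. The space $\beta\kappa$ is extremally disconnected and has weight $2^\kappa > \aleph_1$.
\end{proof}

\subsection{Discussion}
We close by comparing the two sides of the dichotomy.

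\begin{rmk}
For subspaces of a compact zero-dimensional $F$-space, countable subcovers give the bound $0$ and subcovers of size $\aleph_1$ give the bound $1$.
The pattern does not continue: when $\cc \leq \aleph_2$, the spaces of Theorem \ref{t:all} have weight at most $\aleph_2$ and arbitrary dimension.
The reason is visible in Step 2 of that proof. With only $\aleph_1$ columns, the supports of the rows could cover all of them, and there would be no good column.
\end{rmk}

The locally compact spaces of Theorem \ref{t:all} are open in their closures, but our embeddings do not make them open in $\omega^*$.
Under CH, open subspaces of $\omega^*$ are strongly zero-dimensional by Conclusion \ref{concl:lc}.

\begin{qst}
If CH fails, must $\omega^*$ have an open subspace which is not strongly zero-dimensional?
\end{qst}

\end{document}
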